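\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumprime}{\sideset{}{'}\sum}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Change of basis for Eisenstein series]{A short proof of the change-of-basis formulas for Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Young's two formulas relating the Eisenstein series at the cusps of $\Gamma_0(N)$ to those built from pairs of primitive Dirichlet characters. The level, integer weight, and nebentypus are unrestricted. Each formula comes from regrouping the terms of a lattice sum, and neither is deduced from the other.
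\end{abstract}

\maketitle

\section{Introduction}
Fix a level $N\geq 1$, a weight $k\in\Z$, and a character $\psi$ modulo $N$. The Eisenstein series with these data may be indexed by cusps, as $E_{\fa}(z,s,\psi)$, or by two primitive characters and a dilation, as $E_{\chi_1,\chi_2}(Bz,s)$. The first family is the one in the spectral theorem, and the second is adapted to the Hecke operators. The main result of Young \cite[Theorems 6.1 and 7.1]{Young} is a pair of formulas writing each family in terms of the other. His orthogonal newform decomposition of the continuous spectrum, and his Bruggeman--Kuznetsov formula for newforms, rest on them. We reprove both formulas in full generality, as Theorems \ref{thm:cusp} and \ref{thm:char} below.

The argument in \cite{Young} has three laborious stages. The nebentypus is first evaluated on a double coset, by means of a non-canonical coprime factorization of $\lcm(f,N/f)$, where the cusp is $\frac{1}{uf}$. The resulting characters are then split into components and matched with pairs of primitive characters, which removes the factorization again and gives the first formula. The second formula is deduced from the first, through another such matching and an inversion lemma for functions on divisors, whose proof takes up \cite[Section 11]{Young}.

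We replace the factorization and the matchings by one observation. If $\gamma\in\Gamma_0(N)$ and $(-uf,1)\gamma=(fm,n)$, then
\begin{equation}\label{eq:key}
 \chi_1(m)\chi_2(n)=\chi_1(-u)\,\overline{\psi}(\gamma)
\end{equation}
for \emph{every} pair $\chi_1,\chi_2$ occurring in the first formula. Hence the series at the cusp is, up to a constant, a subseries of a lattice sum with coefficients $\chi_1(m)\chi_2(n)$. In Section \ref{sec:cusp} we isolate it by orthogonality of characters.

The inversion lemma is not needed at all. The second formula is a sum over certain divisors $d\mid A$ and $e\mid B$. In Section \ref{sec:inv} we show that its summand is simply the part of the series defining $E_{\chi_1,\chi_2}(Bz,s)$ in which the first index has greatest common divisor $d$ with $A$, and the second has greatest common divisor $e$ with $B$.

The tools are B\'ezout's identity, orthogonality of characters, and one application of the M\"obius function. We use no Fourier expansions, constant terms, or spectral theory, and we do not assume the classification of the cusps.

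\section{Acknowledgments}
The two theorems and most of the notation are Young's; he reports that Booker, Lee, and Str\"ombergsson found the formulas independently. Three routine ingredients are shared with his proof, and are proved again here. These are the M\"obius step in Lemma \ref{lem:sieve} (compare \cite[Lemma 5.1]{Young}), the computation of the stabilizer and of the singular cusps (\cite[Proposition 3.3]{KY}, \cite[Lemma 5.4]{Young}), and the linear congruence solved at the end of the proof of Lemma \ref{lem:orbit} (compare \cite[Lemma 6.2]{Young}). The use of characters modulo $\gcd(f,N/f)$ to separate cusps is also in \cite{Young}. Cutting an Eisenstein series into pieces by congruence conditions goes back to Hecke; see \cite[Chapter 4]{DS}.

\section{Definitions}
\subsection{Eisenstein series attached to cusps}
Put $\Gamma=\Gamma_0(N)$ and assume $\psi(-1)=(-1)^k$. For $\gamma\in\SL_2(\mathbb{R})$ with bottom row $(c,d)$, set $j(\gamma,z)=(cz+d)/|cz+d|$, and set $\psi(\gamma)=\psi(d)$ if $\gamma\in\Gamma$. Write $T^t=(\begin{smallmatrix}1&t\\0&1\end{smallmatrix})$. A scaling matrix for a cusp $\fa$ with stabilizer $\Gamma_{\fa}$ is a matrix $\sigma_{\fa}\in\SL_2(\mathbb{R})$ such that $\sigma_{\fa}\infty=\fa$ and $\sigma_{\fa}^{-1}\Gamma_{\fa}\sigma_{\fa}=\{\pm T^t:t\in\Z\}$. The cusp is \emph{singular} if $\psi(\sigma_{\fa}T\sigma_{\fa}^{-1})=1$, and then
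\begin{equation}\label{eq:Ea}
 E_{\fa}(z,s,\psi)=\sum_{\gamma\in\Gamma_{\fa}\backslash\Gamma}\overline{\psi}(\gamma)\,j(\sigma_{\fa}^{-1}\gamma,z)^{-k}\,(\Im\sigma_{\fa}^{-1}\gamma z)^s .
\end{equation}
For odd $k$, replacing $\sigma_{\fa}$ by $-\sigma_{\fa}$ changes the sign of this series. We always use the matrix \eqref{eq:sigma}, which is the one used in \cite{Young}.

\subsection{Eisenstein series attached to characters}
For real $m,n$, not both zero, let
\[
 h(m,n;z)=\frac{(\Im z)^s}{|mz+n|^{2s}}\Big(\frac{|mz+n|}{mz+n}\Big)^k .
\]
Thus $j(\gamma,z)^{-k}(\Im\gamma z)^s=h(m,n;z)$ if $\gamma\in\SL_2(\mathbb{R})$ has bottom row $(m,n)$. We have $h(-m,-n;z)=(-1)^kh(m,n;z)$, and
\begin{equation}\label{eq:scale}
 h(bm,an;z)=(ab)^{-s}\,h\Big(m,n;\frac{b}{a}z\Big)\qquad(a,b>0).
\end{equation}

Throughout, $\chi_i$ is a primitive character of modulus $q_i\geq 1$, and $\chi_1(-1)\chi_2(-1)=(-1)^k$. The associated series is
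\begin{equation}\label{eq:Echi}
 E_{\chi_1,\chi_2}(z,s)=\frac12\sum_{\gcd(m,n)=1}\chi_1(m)\chi_2(n)\,h(m,n;q_2z).
\end{equation}
The notation $\chi_1\overline{\chi_2}\sim\psi$ says that the two sides agree on the integers coprime to $N$. The principal character modulo $N$ is $\chi_{0,N}$, and characters inside an $L$-function are multiplied pointwise.

We take $\Re(s)>1$, so that every series converges absolutely and may be rearranged. For other $s$ the Eisenstein series are defined by meromorphic continuation (see \cite[Section 4]{DFI}), and our identities persist as identities of meromorphic functions.

\subsection{Remarks}
Huxley \cite{Huxley} compared the two kinds of series in weight $0$ with trivial nebentypus, passing through $\Gamma(N)$. Starting from one of his formulas, Booker, Lee, and Str\"ombergsson \cite[Section 2]{BLS} express the series attached to characters through those attached to cusps, in weight $0$ with nebentypus.

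Another approach is to compare constant terms. Pan and Young \cite[Section 3]{PY} compute those of $E_{\chi_1,\chi_2}(Bz,s)$ at all cusps in weight $0$. Aygin \cite{Aygin} uses constant terms to obtain a holomorphic counterpart of Theorem \ref{thm:cusp}, inverting the resulting matrix by a case analysis at each prime.

Sahu \cite[Section 7.1]{Sahu} builds Eisenstein series indexed by cusps from an arbitrary factorization of the nebentypus into characters modulo $N/f$ and $f$. This is close in spirit to our use of \eqref{eq:key}.

\section{Preliminary formulas}
\subsection{Notation}\label{sec:notation}
For a positive divisor $f$ of $N$, put
\[
 N'=\frac Nf,\qquad g=\gcd(f,N'),\qquad N''=\frac{N'}{g},\qquad\text{so that}\qquad fN''=\frac Ng=\lcm(f,N').
\]
The letters $u,v$ denote integers coprime to $N$. A starred sum modulo $g$ runs over any set of such integers representing each class of $(\Z/g\Z)^*$ once. Let
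\begin{align*}
 \Psi_f&=\{(\chi_1,\chi_2):\ q_1\mid N',\ q_2\mid f,\ \chi_1\overline{\chi_2}\sim\psi\},\\
 P_f&=\{(m,n)\in\Z^2:\ \gcd(m,n)=\gcd(m,N')=\gcd(n,f)=1\}.
\end{align*}
Both theorems are proved through the lattice sum
\begin{equation}\label{eq:S}
 S_{\chi_1,\chi_2,f}(z,s)=\frac12\sum_{(m,n)\in P_f}\chi_1(m)\chi_2(n)\,h(m,n;fz),\qquad(\chi_1,\chi_2)\in\Psi_f .
\end{equation}
This is \eqref{eq:Echi} formed with the characters modulo $N'$ and $f$ that $\chi_1$ and $\chi_2$ induce.

\subsection{Passing to primitive characters}
\begin{lemma}\label{lem:sieve}
For $(\chi_1,\chi_2)\in\Psi_f$,
\[
 S_{\chi_1,\chi_2,f}(z,s)=\frac{L(2s,\chi_1\chi_2)}{L(2s,\chi_1\chi_2\chi_{0,N})}\sum_{a\mid f}\sum_{b\mid N'}\frac{\mu(a)\mu(b)\chi_1(b)\chi_2(a)}{(ab)^s}E_{\chi_1,\chi_2}\Big(\frac{bf}{aq_2}z,s\Big).
\]
\end{lemma}

\begin{proof}
A nonzero pair with $\gcd(m,N')=\gcd(n,f)=1$ is uniquely an element of $P_f$ times a positive integer coprime to $N$, and conversely. Let a prime on a sum exclude the pair $(0,0)$. By \eqref{eq:scale},
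\begin{align*}
 L(2s,\chi_1\chi_2\chi_{0,N})\,&S_{\chi_1,\chi_2,f}(z,s)
 =\frac12\sumprime_{\gcd(m,N')=\gcd(n,f)=1}\chi_1(m)\chi_2(n)\,h(m,n;fz)\\
 &=\sum_{a\mid f}\sum_{b\mid N'}\frac{\mu(a)\mu(b)\chi_1(b)\chi_2(a)}{(ab)^s}\cdot\frac12\sumprime_{m,n}\chi_1(m)\chi_2(n)\,h\Big(m,n;\frac{bf}{a}z\Big),
\end{align*}
where we detected the two conditions with $\mu$ and replaced $(m,n)$ by $(bm,an)$. On extracting $\gcd(m,n)$, the last factor becomes $L(2s,\chi_1\chi_2)E_{\chi_1,\chi_2}(\frac{bf}{aq_2}z,s)$.
\end{proof}

\subsection{Singular cusps}
Let $w=uf$ and $\rho=(\begin{smallmatrix}1&0\\w&1\end{smallmatrix})$. The stabilizer of $1/w=\rho\infty$ in $\SL_2(\Z)$ consists of the matrices
\[
 \pm\rho T^t\rho^{-1}=\pm\begin{pmatrix}1-wt&t\\-w^2t&1+wt\end{pmatrix},\qquad t\in\Z.
\]
Such a matrix lies in $\Gamma$ exactly when $N\mid f^2t$, that is, when $N''\mid t$. So we may take
\begin{equation}\label{eq:sigma}
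 \sigma_{1/w}=\begin{pmatrix}1&0\\w&1\end{pmatrix}\begin{pmatrix}\sqrt{N''}&0\\0&1/\sqrt{N''}\end{pmatrix}.
\end{equation}
The cusp is singular exactly when $\psi(1+ufN''t)=1$ for all $t\in\Z$. As $u$ is a unit modulo $N$, this says that the conductor of $\psi$ divides $fN''$.

\begin{lemma}\label{lem:chars}
The cusp $\frac1{uf}$ is singular if and only if $\Psi_f$ is nonempty. In that case $|\Psi_f|=\varphi(g)$, and
\[
 \sum_{(\chi_1,\chi_2)\in\Psi_f}\overline{\chi_1}(u)\chi_1(v)=0\qquad\text{if } v\not\equiv u \pmod g .
\]
\end{lemma}

\begin{proof}
For $r\mid N$, let $X_r$ be the group of the $\varphi(r)$ characters modulo $N$ whose conductor divides $r$. The homomorphism
\[
 X_{N'}\times X_f\longrightarrow X_{fN''},\qquad(\eta_1,\eta_2)\longmapsto\eta_1\overline{\eta_2},
\]
has kernel $\{(\chi,\chi):\chi\in X_g\}$. It is onto, because $\varphi(N')\varphi(f)=\varphi(g)\varphi(fN'')$. Inducing to modulus $N$ identifies $\Psi_f$ with the preimage of $\psi$. So $\Psi_f$ is nonempty exactly when $\psi\in X_{fN''}$, and it is then a coset of the kernel. The displayed sum is therefore a multiple of $\sum_{\chi\in X_g}\overline{\chi}(u)\chi(v)=0$.
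\end{proof}

\section{Decomposition of $E_{\fa}$}\label{sec:cusp}
We begin with the formula for the series at a cusp.

\begin{theorem}[{\cite[Theorem 6.1]{Young}}]\label{thm:cusp}
Let $f\mid N$ and $\gcd(u,N)=1$, and suppose that $\frac1{uf}$ is singular for $\psi$. Then, in the notation of Section \ref{sec:notation},
\begin{multline}\label{eq:thmcusp}
 E_{\frac1{uf}}(z,s,\psi)=\frac{1}{(fN'')^s\,\varphi(g)}\sum_{(\chi_1,\chi_2)\in\Psi_f}\overline{\chi_1}(-u)\frac{L(2s,\chi_1\chi_2)}{L(2s,\chi_1\chi_2\chi_{0,N})}\\
 \times\sum_{\substack{a\mid f\\ \gcd(a,q_2)=1}}\ \sum_{\substack{b\mid N/f\\ \gcd(b,q_1)=1}}\frac{\mu(a)\mu(b)\chi_1(b)\chi_2(a)}{(ab)^s}E_{\chi_1,\chi_2}\Big(\frac{bf}{aq_2}z,s\Big).
\end{multline}
\end{theorem}

The following lemma locates the left side inside the lattice sum \eqref{eq:S}.

\begin{lemma}\label{lem:orbit}
Let $(\chi_1,\chi_2)\in\Psi_f$. The terms with $mn\equiv-u\pmod g$ contribute exactly $(fN'')^s\chi_1(-u)E_{\frac1{uf}}(z,s,\psi)$ to \eqref{eq:S}. Consequently,
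\begin{equation}\label{eq:orbit}
 S_{\chi_1,\chi_2,f}(z,s)=(fN'')^s\sumstar_{u\bmod g}\chi_1(-u)\,E_{\frac1{uf}}(z,s,\psi).
\end{equation}
\end{lemma}

\begin{proof}
The cusp $\fa=\frac1{uf}$ is singular by Lemma \ref{lem:chars}. Let $P_f(u)$ be the set of $(m,n)\in P_f$ with $mn\equiv-u\pmod g$. To $\gamma=(\begin{smallmatrix}a&b\\Nc&d\end{smallmatrix})\in\Gamma$ attach the pair $(m,n)$ defined by $(-uf,1)\gamma=(fm,n)$, that is,
\begin{equation}\label{eq:mn}
 m=N'c-ua,\qquad n=d-ufb .
\end{equation}
Then $\gcd(fm,n)=1$, since $\gamma\in\SL_2(\Z)$. Moreover
\[
 m\equiv-ua\pmod{N'},\qquad n\equiv d\pmod f,\qquad ad\equiv1\pmod N.
\]
These congruences show that $(m,n)\in P_f(u)$. Since $q_1\mid N'$ and $q_2\mid f$, they also give \eqref{eq:key}:
\[
 \chi_1(m)\chi_2(n)=\chi_1(-u)\,\overline{\chi_1}(d)\chi_2(d)=\chi_1(-u)\,\overline{\psi}(\gamma).
\]
By \eqref{eq:sigma}, the bottom row of $\sigma_{\fa}^{-1}\gamma$ is $\sqrt{N''}\,(fm,n)$. So by \eqref{eq:scale}, the term of \eqref{eq:Ea} indexed by $\gamma$, multiplied by $(fN'')^s\chi_1(-u)$, equals $\chi_1(m)\chi_2(n)h(m,n;fz)$.

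This expression is even in $(m,n)$, so it remains to show that $\gamma\mapsto\pm(m,n)$ is a bijection from $\Gamma_{\fa}\backslash\Gamma$ to $P_f(u)/\{\pm1\}$. It is well defined and injective, because $\gamma^{-1}\fa=(\sigma_{\fa}^{-1}\gamma)^{-1}\infty=-n/(fm)$, a fraction in lowest terms. For surjectivity, take $(m,n)\in P_f(u)$ and choose integers $a,b$ with $an-bfm=1$. Then $m\equiv amn\equiv-ua\pmod g$. Replacing $(a,b)$ by $(a+tfm,b+tn)$ adds $tufm$ to $m+ua$. As $\gcd(ufm,N')=g$, we may thus arrange that $N'\mid m+ua$. Now \eqref{eq:mn} defines integers $c$ and $d$, and $ad-Nbc=an-bfm=1$. This gives the required $\gamma$.

Finally, $mn$ is coprime to $g$ on $P_f$, so the sets $P_f(u)$ partition $P_f$, and \eqref{eq:orbit} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Write \eqref{eq:orbit} with summation variable $v$, using a set of representatives that contains $u$. Multiply by $\overline{\chi_1}(-u)$ and sum over $\Psi_f$. By Lemma \ref{lem:chars} only $v=u$ survives, so
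\[
 \sum_{(\chi_1,\chi_2)\in\Psi_f}\overline{\chi_1}(-u)\,S_{\chi_1,\chi_2,f}(z,s)=(fN'')^s\,\varphi(g)\,E_{\frac1{uf}}(z,s,\psi).
\]
Inserting Lemma \ref{lem:sieve}, and omitting the terms with $\chi_1(b)\chi_2(a)=0$, gives \eqref{eq:thmcusp}.
\end{proof}

\section{Inversion}\label{sec:inv}
The formula in the opposite direction needs neither Theorem \ref{thm:cusp} nor Lemma \ref{lem:sieve}.

\begin{theorem}[{\cite[Theorem 7.1]{Young}}]\label{thm:char}
Suppose $N=q_1q_2AB$ with positive integers $A$ and $B$. Let $\chi_1,\chi_2$ be primitive modulo $q_1,q_2$, and let $\psi$ be the character modulo $N$ induced by $\chi_1\overline{\chi_2}$. Then
\begin{equation}\label{eq:thmchar}
 E_{\chi_1,\chi_2}(Bz,s)=\sum_{\substack{d\mid A,\ e\mid B\\ \gcd(d,e)=1}}\frac{\chi_1(d)\chi_2(e)}{(de)^s}\Big(\frac Ng\Big)^s\sumstar_{u\bmod g}\chi_1(-u)\,E_{\frac1{uf}}(z,s,\psi),
\end{equation}
where in each term $f=q_2\frac{Bd}{e}$ and $g=\gcd\big(q_2\frac{Bd}{e},\,q_1\frac{Ae}{d}\big)$.
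\end{theorem}

Remark. Here $N'=q_1Ae/d$. So $(\chi_1,\chi_2)\in\Psi_f$, and every cusp in \eqref{eq:thmchar} is singular by Lemma \ref{lem:chars}.

\begin{proof}
By definition,
\[
 E_{\chi_1,\chi_2}(Bz,s)=\frac12\sum_{\gcd(m_0,n_0)=1}\chi_1(m_0)\chi_2(n_0)\,h(m_0,n_0;q_2Bz).
\]
Group the terms according to $d=\gcd(m_0,A)$ and $e=\gcd(n_0,B)$, which are necessarily coprime. Fix coprime $d\mid A$ and $e\mid B$, and write $(m_0,n_0)=(dm,en)$. The conditions $\gcd(dm,A)=d$, $\gcd(en,B)=e$, and $\gcd(dm,en)=1$ are together equivalent to
\[
 \gcd(m,n)=\gcd\Big(m,\frac Ad\,e\Big)=\gcd\Big(n,\frac Be\,d\Big)=1 .
\]
A term vanishes unless also $\gcd(m,q_1)=\gcd(n,q_2)=1$. With these two conditions added, $(m,n)$ runs exactly over $P_f$ for $f=q_2Bd/e$. By \eqref{eq:scale}, $h(dm,en;q_2Bz)=(de)^{-s}h(m,n;fz)$. Hence
\begin{equation}\label{eq:sort}
 E_{\chi_1,\chi_2}(Bz,s)=\sum_{\substack{d\mid A,\ e\mid B\\ \gcd(d,e)=1}}\frac{\chi_1(d)\chi_2(e)}{(de)^s}\,S_{\chi_1,\chi_2,\,q_2Bd/e}(z,s).
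\end{equation}
Now insert \eqref{eq:orbit} and recall that $fN''=N/g$.
\end{proof}

Remarks. A pair with $\chi_1\overline{\chi_2}\sim\psi$ lies in $\Psi_f$ exactly when $f=q_2B$ with $q_1q_2B\mid N$. The number of triples $(\chi_1,\chi_2,B)$ is therefore $\sum_{f\mid N}|\Psi_f|$. By Lemma \ref{lem:chars}, this is the number of singular cusps $\frac1{uf}$ with $f\mid N$ and $u$ taken modulo $g$. So the two families have the same size, as well as the same span.

By \eqref{eq:orbit}, the function $(fN'')^{-s}S_{\chi_1,\chi_2,f}$ is the element $D_{\chi_1,\chi_2,f}$ of the orthogonal basis in \cite[Theorem 8.1]{Young}. Thus Lemma \ref{lem:sieve} and \eqref{eq:sort} also give the two intermediate identities for that basis which are used in \cite[Section 8]{Young}.

\end{document}
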